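# All attractors of greedy graph renormalisation, and the exact basins of the Erdős–Rényi and stable fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avena, Garlaschelli, Hazra and den Hollander gave sufficient conditions for an iteratively coarse-grained inhomogeneous random graph to approach an Erdős–Rényi graph or a rank-one graph with stable weights. They left the classification of the heavy-tailed regime open. We determine all attractors with edge probabilities below one, for arbitrary weights, kernels and dilutions. We give necessary and sufficient conditions for attraction to each of the two known attractors. We also obtain the phase diagram of a family of homogeneous kernels that includes the additive kernel they asked about. Finally, we show that their heavy-tailed relative entropy theorem needs an extra hypothesis, and we find the exact one.

## 1. Setting and results

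### The model

Let $X,X',X_1,X_2,\dots$ be i.i.d. weights in $\mathbb R_+$. Let $g:\mathbb R_+^2\to\mathbb R_+$ be symmetric and measurable, and let $g^\circ:\mathbb R_+\to\mathbb R_+$ be measurable. Fix an integer $m\ge2$. Throughout, $k=m^\ell$ and $B_I=\{(I-1)k+1,\dots,Ik\}$. Given dilution factors $a_\ell,a_\ell^\circ>0$, put
$$\Lambda_\ell(I,J)=a_\ell\sum_{i\in B_I,\,j\in B_J}g(X_i,X_j),\qquad D_\ell(I)=a_\ell^\circ\sum_{i\in B_I}g^\circ(X_i).$$

Greedy renormalisation merges vertices in groups of $m$ and joins two groups if some edge joins them. After $\ell$ steps, and conditionally on the weights, edges and loops are independent [1]. The edge $IJ$ has probability $1-e^{-\Lambda_\ell(I,J)}$. The loop at $I$ has probability $1-e^{-L_\ell(I)}$, where $L_\ell(I)=\frac12(\Lambda_\ell(I,I)+D_\ell(I))$.

Write $\Lambda_\ell\Rightarrow\Lambda$ for convergence of the finite-dimensional laws of the off-diagonal entries. An **attractor** is any such limit that is a.s. finite and not a.s. zero. Finiteness means that the limiting edge probabilities are below one, as in [1]. Limits with infinite entries are not considered here.

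We also use the stronger convergence of [1]. Let $\mathrm{kl}(a,b)$ be the relative entropy of Bernoulli$(1-e^{-a})$ with respect to Bernoulli$(1-e^{-b})$. A **block coupling** couples the weights in $B_I$ with the data of vertex $I$ of the limit, independently and identically over $I$. Convergence is **entropic** if, under such couplings,
$$E\,\mathrm{kl}(\Lambda_\ell(1,2),\Lambda(1,2))\to0\quad\text{(edges)},\qquad E\,\mathrm{kl}(L_\ell(1),L(1))\to0\quad\text{(loops)}.$$
The sum of these expectations is the expected specific relative entropy $E\Delta$ of [1], whatever the number $N\ge2$ of blocks. So entropic convergence gives $\sup_N E\Delta\to0$.

### Previous results

The two known fixed points come from Garuccio, Lalli and Garlaschelli [2]. To my knowledge, the best attraction results are those of [1].

* **[1, Theorem 1.4].** Suppose $0<Eg(X,X')<\infty$, $Eg^\circ(X)<\infty$, and $k^{-2}\sum_{i\le k}g(X_i,X_i)\to0$ in probability. With $a_\ell=k^{-2}$ and $a^\circ_\ell=k^{-1}$, the graph converges entropically to an Erdős–Rényi graph.
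* **[1, Theorem 1.6].** Suppose $X$ has a density, $P(X>x)\sim Ax^{-\alpha}$, $g=B(xy)^\beta+O(1)$, $g^\circ=Cx^\beta+O(1)$, and $\gamma=\alpha/\beta<1$. With $a_\ell=k^{-2/\gamma}$ and $a^\circ_\ell=k^{-1/\gamma}$, the theorem asserts that $\sup_NE\Delta\to0$ under some coupling, with limit $\Lambda(I,J)=\delta Y_IY_J$ for an explicit $\delta>0$.

Here and below the $Y_I$ are i.i.d. with $Ee^{-tY_I}=e^{-t^\gamma}$. Item 3 of [1, §1.5] asks for a full classification in the heavy-tailed regime. It asks in particular about $g=B(x+y)^{\beta_1}+O(1)$ with $g^\circ=Cx^{\beta_2}+O(1)$.

Later work identifies an invariant weighted model [3] and studies connectivity for infinite-mean weights [4]. Sufficient conditions for stable limits of scalar U-statistics are classical; see [5].

### All attractors

Let $\theta>m^2$. Take measurable nonnegative functions $f(x,y,z)=f(y,x,z)$, $s(x,u)$, $h(x)$ and $d(u)$, where $x,y,u>0$ and $z\in(0,1)$. Assume that, almost everywhere,
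$$\begin{aligned}f(x/m,y/m,z)&=\theta f(x,y,z),& s(x/m,u/m)&=\theta s(x,u),\\ m\,h(x/m)&=\theta h(x),& d(u/m^2)&=\theta d(u).\end{aligned}\tag{1}$$
Let $\Pi_I,\Pi_{x,J},\Pi_{\{I,J\}}$ be independent unit-rate Poisson processes on $(0,\infty)$, and let the $\zeta_{\{x,y\}}$ be independent uniform variables. A **$\theta$-homogeneous Poisson array** is
$$\Lambda(I,J)=\sum_{x\in\Pi_I,\,y\in\Pi_J}f(x,y,\zeta_{\{x,y\}})+\sum_{x\in\Pi_I}Z_{x,J}+\sum_{y\in\Pi_J}Z_{y,I}+\sum_{u\in\Pi_{\{I,J\}}}d(u),\tag{2}$$
where $Z_{x,J}=h(x)+\sum_{u\in\Pi_{x,J}}s(x,u)$. An integral test for the finiteness of such sums is in [7].

**Theorem 1.**

(a) If $\Lambda_\ell$ converges to an attractor $\Lambda$, then $a_\ell/a_{\ell+1}\to\theta\in[m^2,\infty)$. If $\theta=m^2$, then $\Lambda$ is a constant, so the limit graph is Erdős–Rényi. If $\theta>m^2$, then $\Lambda$ has the law of a $\theta$-homogeneous Poisson array.

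(b) Every finite, nonzero $\theta$-homogeneous Poisson array is an attractor. For any prescribed atomless weight law, it arises from some deterministic kernel $g$ with $a_\ell=\theta^{-\ell}$.

The stable attractor of [1] is the case $f=c(xy)^{-1/\gamma}$, $s=h=d=0$.

### Exact basins

For a symmetric kernel $H=H_\ell\ge0$, define
$$\deg(x)=kE[1\wedge H(x,X)],\qquad \tilde H(x,y)=(1\wedge H(x,y))\,\mathbf 1\{\deg(x)\le1,\ \deg(y)\le1\},$$
$$\mathcal N_k(H)=kP(\deg(X)>1)+k^2E\tilde H(X,X').$$

**Theorem 2.** Let $\lambda>0$ and $H=a_\ell g$. The following are equivalent.

(a) $\Lambda_\ell\Rightarrow\lambda$.

(b) The edges converge entropically to the Erdős–Rényi graph with edge probability $1-e^{-\lambda}$.

(c) $kP(\deg(X)>\varepsilon)\to0$ for every $\varepsilon>0$, $\;k^2E\tilde H(X,X')\to\lambda$, and $k^2E\tilde H(X,X')^2\to0$.

In that case, for $\lambda^\circ\ge0$, the loops converge entropically to intensity $(\lambda+\lambda^\circ)/2$ if and only if $\sum_{i\le k}[a_\ell g(X_i,X_i)+a_\ell^\circ g^\circ(X_i)]\to\lambda^\circ$ in probability.

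**Theorem 3.** Let $0<\gamma<1$. Then $\Lambda_\ell\Rightarrow(Y_IY_J)$ if and only if there is a measurable $w:\mathbb R_+\to\mathbb R_+$, independent of $\ell$, such that:

(i) $P(w(X)>t)$ is regularly varying with index $-\gamma$, and $kP(w(X)>a_\ell^{-1/2})\to1/\Gamma(1-\gamma)$;

(ii) $\mathcal N_k(a_\ell|g-w\otimes w|)\to0$, where $(w\otimes w)(x,y)=w(x)w(y)$.

In that case $\Lambda_\ell(I,J)\to Y_IY_J$ in probability for $I\ne J$, under a block coupling. The edges converge entropically if also $g\ge c\,w\otimes w-C$ and $Ew(X)^{-\varepsilon}<\infty$ for some $c,C,\varepsilon>0$.

Thus attraction to the stable model forces an arbitrary measurable kernel to be asymptotically of rank one in a single hidden weight $w(X)$.

### A phase diagram

Suppose $X$ has a regularly varying tail of index $-\alpha<0$. Replacing $X$ by $X^\alpha$, we take the index to be $-1$. Fix $p,q\ge0$ with $p+q>0$, constants $r,C_0>0$, and a continuous $\kappa:[0,1]\to(0,\infty)$. With $0^0=1$ and $g_*(0,0)=0$, put
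$$G(x,y)=(x\vee y)^p(x\wedge y)^q,\qquad g_*(x,y)=G(x,y)\,\kappa\Big(\frac{x\wedge y}{x\vee y}\Big).$$
Let $\mathcal P_I$ be independent Poisson processes on $(0,\infty)$ with intensity $x^{-2}dx$. For $t>1$, the sum $S_t(I)=\sum_{x\in\mathcal P_I}x^t$ is positive $1/t$-stable.

**Theorem 4.** Let $g=g_*+O(1)$ and $g^\circ=C_0x^r+O(1)$. There are $a_\ell,a^\circ_\ell$ and block couplings such that $\Lambda_\ell(I,J)\to\Lambda(I,J)$ in probability for all $I,J$, including $I=J$, with the following limits.

| Region | $\Lambda(I,J)$ |
|---|---|
| (i) $p\le1$, $p+q\le2$ | $1$ |
| (ii) $p>1$, $q\le1$ | $S_p(I)+S_p(J)$ |
| (iii) $q>1$, $p+q>2$ | $\sum_{x\in\mathcal P_I,\,y\in\mathcal P_J}g_*(x,y)$ |

Also $D_\ell(I)\to D(I)$ in probability, where $D(I)=1$ if $r\le1$ and $D(I)=S_r(I)$ if $r>1$.

Edges and loops converge entropically in region (i), whenever $q=0$, and whenever $EX^{-\varepsilon}<\infty$ for some $\varepsilon>0$.

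The three regions cover all parameters, including the critical lines. The additive kernel asked about in [1] has $p=\beta_1/\alpha$, $q=0$ and $r=\beta_2/\alpha$. Its edges are Erdős–Rényi in the limit if $\beta_1\le\alpha$. If $\beta_1>\alpha$, the limit has edge probabilities $1-e^{-S_p(I)-S_p(J)}$, and for $P(X>x)\sim Ax^{-\alpha}$ the dilution is of order $k^{-1-\beta_1/\alpha}$.

**Theorem 5.** Under the hypotheses of [1, Theorem 1.6], its conclusion holds if and only if $EX^{-\varepsilon}<\infty$ for some $\varepsilon>0$. Otherwise $\sup_NE\Delta=\infty$ for every $\ell$ and every choice of couplings, blockwise or not.

For a counterexample to the statement in [1], take $g=xy$ and $g^\circ=x$. Let $X$ have density $1/(2x\log^2x)$ on $(0,1/e)$ and $x^{-3/2}/4$ on $(1,\infty)$. Convergence in probability still holds there, by Theorem 4.

In the proofs, $c$ and $C$ are positive constants that may change from line to line.

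## 2. Proof of Theorem 1

Let $R$ be the map that sums an array over consecutive $m\times m$ blocks. An exchangeable array is *dissociated* if its restrictions to disjoint vertex sets are independent. We use three published results.

**(AH)** A dissociated symmetric exchangeable array has the law of $(F(U_i,U_j,\zeta_{\{i,j\}}))_{i\ne j}$, with independent uniform variables and $F$ symmetric in its first two arguments. Its law is extreme among exchangeable laws. This is the Aldous–Hoover theorem [6, Theorem 7.22 and Lemma 7.35].

**(H)** Consider two arrays with values in a Borel space. Each is generated from i.i.d. vertex types in a Borel space, with entries conditionally independent over unordered pairs. If the arrays have the same law, then the type laws have a coupling $\pi_0$ such that the two conditional laws of an entry agree $\pi_0\otimes\pi_0$-a.e. This is Hoover's equivalence theorem [6, Theorem 7.28], with the edge variables integrated out as in [8, Theorem 7.1].

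**(K)** Let $\xi$ be a locally finite symmetric random measure on $\mathbb R_+^2$ with no mass on the diagonal. Suppose its law is invariant under interchanging disjoint intervals of equal length, simultaneously in both coordinates. Then its law is a mixture of the laws of measures
$$c_0\,\mathrm{Leb}^2+\sum_{i\ne j}f(x_i,x_j,\zeta_{\{i,j\}})\delta_{(\tau_i,\tau_j)}+\eta+\eta^{\mathsf T},\tag{3}$$
where $\eta^{\mathsf T}$ is the reflection in the diagonal of
$$\eta=\sum_ih(x_i)\,\delta_{\tau_i}\otimes\mathrm{Leb}+\sum_{i,n}s(x_i,u_{in})\delta_{(\tau_i,t_{in})}+\sum_nd(u_n)\delta_{(t_n,t_n')}.$$
Here $\{(\tau_i,x_i)\}$, the $\{(t_{in},u_{in})\}_n$ and $\{(t_n,t_n',u_n)\}$ are independent unit-rate Poisson processes, the last restricted to $t<t'$. This is the symmetric case of Kallenberg's theorem [6, Proposition 9.1 and Theorem 9.24]; see also [7].

The main task is to turn scale invariance in law into the identities (1).

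### 2.1 The multiplier

An attractor is exchangeable and dissociated. We have $R\Lambda_\ell=(a_\ell/a_{\ell+1})\Lambda_{\ell+1}$, and both $\Lambda(1,2)$ and $R\Lambda(1,2)$ are finite and not a.s. zero. So the ratios $a_\ell/a_{\ell+1}$ stay away from $0$ and $\infty$. Each limit point $\theta$ satisfies
$$R\Lambda\overset d=\theta\Lambda,\tag{4}$$
and this relation determines $\theta$.

Entries with disjoint indices are independent. Truncation and Chebyshev's inequality therefore give $m^{-2n}R^n\Lambda(1,2)\to E\Lambda(1,2)\in(0,\infty]$ in probability. The left side has the law of $(\theta/m^2)^n\Lambda(1,2)$. Hence $\theta\ge m^2$, and $\Lambda$ is constant if $\theta=m^2$. Assume from now on that $\theta>m^2$.

### 2.2 A self-similar random measure

Put $\xi_n=\theta^{-n}\sum_{i\ne j}\Lambda(i,j)\delta_{(i/m^n,\,j/m^n)}$. For each integer $b\le n$, (4) shows that the masses of the off-diagonal grid squares of side $m^{-b}$ form an array with the law of $\theta^{-b}\Lambda$.

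A random balanced cut of a weighted graph carries on average at least half of the total weight. So it carries at least a quarter with probability at least $1/3$. By exchangeability, for $b\ge0$,
$$P\big(\xi_n([0,2m^b]^2)>8t\big)\le3P(\theta^b\Lambda(1,2)>t).$$
Thus $(\xi_n)$ is vaguely tight. Let $\xi$ be a subsequential limit in law, with its mass on the diagonal removed.

The expected fraction of $\xi_n([0,T]^2)$ in a horizontal or vertical strip of width $\varepsilon$ is at most $\varepsilon/T+o(1)$. Hence $\xi$ a.s. gives no mass to any fixed horizontal or vertical line. Its off-diagonal grid arrays therefore have the laws of $\theta^{-b}\Lambda$, $b\in\mathbb Z$. These laws determine the law of $\xi$, so
$$\xi\overset d=\theta^{-1}\xi(m\,\cdot).\tag{5}$$
The law of $\xi$ is invariant under interchanges of $m$-adic intervals of equal length. By approximation, the same holds for arbitrary disjoint intervals of equal length.

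Apply (K). The grid arrays have extreme laws by (AH), so almost every component of the mixture has the same grid laws as $\xi$. Thus $\xi$ has the law of a single measure (3). Its masses on unit squares are given by (2), plus $c_0$.

The term $c_0\mathrm{Leb}^2$ is the absolutely continuous part of $\xi$. So (5) gives $c_0=m^2c_0/\theta$, and $c_0=0$.

### 2.3 Comparing two representations

By monotone rearrangement, we may take $f(x,y,\cdot)$, $s(x,\cdot)$ and $d$ nonincreasing and right-continuous. Define
$$e(x)=h(x)+\int(1\wedge s(x,u))\,du+\iint(1\wedge f(x,y,z))\,dy\,dz.$$
Types with $e(x)=0$ contribute nothing. Let $\nu$ be Lebesgue measure on $\Omega=\{e>0\}$, and call $\tau_i$ a *hub* if $x_i\in\Omega$.

The mass along the line of a hub of type $x$ is a subordinator, and local finiteness gives $e(x)<\infty$ a.e. If $e(x)>\varepsilon$, where $0<\varepsilon\le1$, then this subordinator exceeds $\varepsilon/2$ in unit time with probability at least $\varepsilon/8$, by the Paley–Zygmund inequality. It follows that $\nu(e>\varepsilon)<\infty$. Otherwise, by the reverse Fatou lemma, with positive probability infinitely many hubs in $[0,1]$ would each put mass at least $\varepsilon/2$ in $[0,1]\times(1,2]$.

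By (5), $\xi$ has a second representation. Its type intensity is $m\nu$, and its functions are
$$f'=f/\theta,\qquad h'=mh/\theta,\qquad s'(x,u)=s(x,u/m)/\theta,\qquad d'(u)=d(u/m^2)/\theta.$$
Define $e'$ for it in the same way, integrating $y$ against $m\nu$.

The following data are functions of $\xi$, by the same rule in both representations.

* The hubs are the points $\tau$ with $\xi(\{\tau\}\times\mathbb R_+)=\infty$.
* The atoms with neither coordinate a hub form the $d$-part. Their intensity determines $d$, so $d=d'$.
* The *mark* $(e(x),h(x),s(x,\cdot))$ of a hub is read from its line. The density of the diffuse part is $h(x)$. By the law of large numbers, the frequencies of atom sizes at non-hubs give $s(x,\cdot)$, and those of all atom sizes then give $e(x)$.

If $\nu=0$, then $d=d'$ already proves (1), with $f=s=h=0$. Otherwise choose $\psi:(0,\infty)\to(0,1]$ such that $\psi(e)$ and $\psi(e')$ are $\nu$-integrable. Keep each hub independently with probability $\psi$ of the first component of its mark, and list the kept hubs in increasing order.

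The kept hubs form a Poisson process whose rate $b\in(0,\infty)$ is the same in both representations. Their types are i.i.d., with law $\psi(e)\nu/b$ in the first representation and $\psi(e')m\nu/b$ in the second.

Apply (H) to the array whose $(i,j)$ entry consists of the mark of the $i$th kept hub and the atom between the $i$th and $j$th. Under the resulting coupling $\pi_0$, the marks agree. In particular $e(x)=e'(x')$, so $\pi=b\,\pi_0/\psi(e(x))$ has marginals $\nu$ and $m\nu$. For $\pi\otimes\pi$-a.e. $((x,x'),(y,y'))$,
$$h(x)=h'(x'),\qquad s(x,\cdot)=s'(x',\cdot),\qquad f(x,y,\cdot)=f'(x',y',\cdot).\tag{6}$$

### 2.4 Turning the coupling into a dilation

**Lemma 6.** Let $\nu\ne0$ be $\sigma$-finite on a Borel space $\Omega$, and let $\pi$ have marginals $\nu$ and $m\nu$. There is a measurable $\phi:(0,\infty)\to\Omega$ such that $x\mapsto(\phi(x),\phi(x/m))$ maps Lebesgue measure to $\pi$.

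*Proof.* Disintegrate $\pi(dx,dx')=\nu(dx)K(x,dx')=m\nu(dx')K^*(x',dx)$. Define a $\sigma$-finite measure $\hat\nu$ on $\Omega^{\mathbb Z}$ by taking $\omega_0\sim\nu$ and running a Markov chain forwards with $K$ and backwards with $K^*$. Then $(\omega_n)_{n\ge j}$ is a $K$-chain with initial measure $m^j\nu$. So the left shift $\sigma$ satisfies $\hat\nu(\sigma A)=\hat\nu(A)/m$.

Cover $\Omega^{\mathbb Z}$ by sets $A_j$ of finite measure. Choose $n_j$ so that $A=\bigcup_j\sigma^{n_j}A_j$ has finite measure. Every orbit meets $A$, and $\sum_{n\ge0}\hat\nu(\sigma^nA)<\infty$. By Borel–Cantelli, $n(\omega)=\max\{n:\omega\in\sigma^nA\}$ is finite a.e. It satisfies $n(\sigma\omega)=n(\omega)+1$.

Let $T=\{\omega:n(\omega)=0\}\subset A$. The sets $\sigma^nT$ partition the space up to a null set, and $0<\hat\nu(T)<\infty$. Put $t=\hat\nu(T)/(m-1)$ and take a measure-preserving map $\Phi:[t,mt)\to T$. Extend it by $\Phi(x/m^n)=\sigma^n\Phi(x)$ for $n\in\mathbb Z$. The extension maps Lebesgue measure to $\hat\nu$. Take $\phi(x)=\Phi(x)_0$, so that $\phi(x/m)=\Phi(x)_1$. ∎

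Compose the type arguments of $f,s,h$ with $\phi$. This does not change the law of (2). The identities (6) and $d=d'$ become exactly (1). This proves part (a).

### 2.5 Every homogeneous array is attained

Merging $m$ blocks multiplies the rates of the three kinds of Poisson process in (2) by $m$, $m$ and $m^2$. Hence (1) implies (4). It remains to replace the independent edge randomness of $\Lambda$ by a deterministic kernel that works at all scales.

Represent $\Lambda$ by $F$ as in (AH). Put $F_n(u,v)=P(\lfloor F(u,v,\zeta)\rfloor\le n)$ and $r_n=F_{n-1}/F_n$, with $0/0=0$. For independent uniform $z_n$, the variable
$$\sup\{n\ge1:z_n>r_n(u,v)\},\qquad \sup\emptyset=0,$$
has distribution function $\prod_{j>n}r_j=F_n$.

Since $X$ is atomless, it can encode independent variables $(U,C_1,C_2,\dots)$, with $U$ uniform on $(0,1)$ and $C_n$ uniform on $\{1,\dots,m^{3n}\}$. Let $\omega=(z_n\{c,c'\})$ be an independent table of i.i.d. uniform variables, indexed by $n$ and by unordered pairs of labels. Define
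$$g_\omega(x,x')=\sup\{n\ge1:z_n\{c_n,c_n'\}>r_n(u,u')\}.$$
This is finite for a.e. $(\omega,x,x')$; set it to zero elsewhere. We show that almost every fixed $\omega$ works, with $a_\ell=\theta^{-\ell}$.

Replace $g_\omega$ by $g_\omega\mathbf 1\{g_\omega>\ell\}$. This changes each entry of $\Lambda_\ell$ by at most $\ell(m^2/\theta)^\ell\to0$, and the new kernel uses only table levels $n>\ell$.

Let $\Psi$ be a bounded Lipschitz function of an array on $N$ vertices. Let $\Psi_1,\Psi_2$ be its values on the modified array, restricted to blocks $1,\dots,N$ and to blocks $N+1,\dots,2N$. Except with probability
$$(2Nk)^2\sum_{n>\ell}m^{-3n}=O(m^{-\ell}),$$
the $2Nk$ vertices involved have distinct labels at every level $n>\ell$. Given this event, distinct pairs use distinct table entries. Averaged over $\omega$, the truncated microscopic array then has the law of $\Lambda^*=\lfloor\Lambda\rfloor\mathbf 1\{\lfloor\Lambda\rfloor>\ell\}$.

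Put $\mu_\ell=E\Psi(\theta^{-\ell}R^\ell\Lambda^*)$. Since $|\Lambda-\Lambda^*|\le\ell+1$, (4) gives $\mu_\ell\to E\Psi(\Lambda)$. Since $\Lambda^*$ is dissociated,
$$E\Psi_1=\mu_\ell+O(m^{-\ell}),\qquad E\Psi_1\Psi_2=\mu_\ell^2+O(m^{-\ell}).$$
Given $\omega$, the variables $\Psi_1,\Psi_2$ are i.i.d. Hence $E(E[\Psi_1\mid\omega]-\mu_\ell)^2=O(m^{-\ell})$. This is summable, so $E[\Psi_1\mid\omega]\to E\Psi(\Lambda)$ for a.e. $\omega$. Applying this to a countable convergence-determining family of functions $\Psi$ proves (b). ∎

## 3. Proof of Theorem 2

The truncation $\tilde H$ and the second-moment estimates below follow the method of Latała and Zinn [9].

Write $\Sigma(H)=\sum_{i\in B_1,j\in B_2}H(X_i,X_j)$, and let $z_i=\sum_{j\in B_2}H(X_i,X_j)$ for $i\in B_1$. For bounded $H$, counting overlapping pairs gives
$$\operatorname{Var}\Sigma(H)\le k^2EH^2+2k^3E\big(E[H(X,X')\mid X]\big)^2.\tag{7}$$
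Twice this bound holds for $\sum_{i\ne j\in B_1}H(X_i,X_j)$. With $\mu=k^2E\tilde H$, (7) gives, for every $\varepsilon>0$,
$$\operatorname{Var}\Sigma(\tilde H)\le3\mu,\qquad \operatorname{Var}\Sigma(\tilde H)\le k^2E\tilde H^2+2\varepsilon\mu+2kP(\deg(X)>\varepsilon).\tag{8}$$

The sum $\sum_{j\in B_2}1\wedge H(x,X_j)$ has mean $\deg(x)$ and variance at most $\deg(x)$. Apply Paley–Zygmund to the first $i\in B_1$ with $\deg(X_i)>\varepsilon$, if there is one. For $0<\varepsilon\le1$ this gives
$$P\big(\max_iz_i>\varepsilon/2\big)\ge\frac\varepsilon8\Big(1-\big(1-P(\deg(X)>\varepsilon)\big)^k\Big).\tag{9}$$

**Lemma 7.** $\Sigma(H)\to0$ in probability if and only if $\mathcal N_k(H)\to0$.

*Proof.* If $\mathcal N_k(H)\to0$, then $\Sigma(1\wedge H)=\Sigma(\tilde H)$ with probability tending to one, and $E\Sigma(\tilde H)\to0$. So $\Sigma(H)\to0$. Conversely, (9) gives $kP(\deg(X)>1)\to0$. By (8) and Paley–Zygmund, $P(\Sigma(H)>\mu/2)\ge\mu/(4(\mu+3))$, so $\mu\to0$. ∎

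**(a)⇔(b).** The function $\mathrm{kl}(\cdot,\lambda)$ is bounded and continuous on $[0,\infty]$, and it vanishes only at $\lambda$.

**(c)⇒(a).** We have $kP(\deg(X)>1)\to0$ and $k^2P(\tilde H=1)\to0$. So $H=\tilde H$ on all pairs of distinct vertices of $B_1\cup B_2$, with probability tending to one. By (8), $\Sigma(H)\to\lambda$ in probability. The same argument gives $\sum_{i\ne j\in B_1}H(X_i,X_j)\to\lambda$, which proves the statement about loops.

**(a)⇒(c).** Given the weights in $B_2$, the $z_i$ are i.i.d. Write $E_2$ for this conditional expectation. For $t>0$ we have $(E_2e^{-tz_1})^k\to e^{-t\lambda}$ in probability, so $kE_2(1-e^{-tz_1})\to t\lambda$. Therefore
$$kE_2(1-e^{-z_1})^2=2kE_2(1-e^{-z_1})-kE_2(1-e^{-2z_1})\to0$$
in probability. It follows that $\max_iz_i\to0$ in probability, and (9) gives the first condition in (c).

Consequently $\Sigma(\tilde H)=\Sigma(H)$ with probability tending to one. By (8) and Chebyshev's inequality, $\mu$ is bounded. So $\Sigma(\tilde H)$ is bounded in $L^2$, and $\mu\to\lambda$. Finally, $\Sigma(\tilde H^2)\le(1\wedge\max_iz_i)\,\Sigma(\tilde H)$, which tends to zero in $L^1$. ∎

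## 4. Proof of Theorem 3

Put $b_\ell=a_\ell^{-1/2}$. Condition (i) gives $b_\ell^{-1}\sum_{i\le k}w(X_i)\Rightarrow Y_1$ [10, XIII.6]. Sufficiency then follows from Lemma 7. The coupling statements are proved in Section 6.

For necessity, assume $\Lambda_\ell\Rightarrow(Y_IY_J)$. By §2.1, $b_{\ell+1}/b_\ell\to\rho:=m^{1/\gamma}>m$. Let $H=a_\ell g$, and write $H[A,A']$ for the sum of $H(X_i,X_j)$ over $A\times A'$.

For a fixed power $M$ of $m$, split each block into $M$ equal *cells*. By convergence at the earlier scale, the sums $H[u,v]$ between distinct cells converge jointly in law to $y_uy_v$. The $y_u$ in block $I$ are the increments of a $\gamma$-stable subordinator over $M$ equal subintervals of $[0,1]$, and they sum to $Y_I$.

### Step 1: small rows carry little mass

Let $z_i=H[\{i\},B_2]$ for $i\in B_1$. Put $Z=\sum_iz_i$ and $Z_\eta=\sum_iz_i\mathbf 1\{z_i\le\eta\}$. We claim that
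$$\lim_{\eta\downarrow0}\limsup_{\ell\to\infty}P(Z_\eta>\varepsilon)=0\qquad\text{for every }\varepsilon>0.\tag{10}$$

The sum of all but the $K$ largest increments of a driftless subordinator is at most the sum of all but its $K$ largest jumps. So we can choose $K$, independently of $M$, such that the cells other than the $K$ heaviest carry $z$-mass at most $\varepsilon$, with probability at least $1-\varepsilon-o(1)$.

Let $\bar z_u$ be the contribution of cell $u$ to $Z_\eta$. Given the multiset $\{z_i\}$, its order is uniform. Hence
$$E\Big[\sum_u\bar z_u^2\,\Big|\,\{z_i\}\Big]\le\eta Z+Z^2/M.$$
The variable $Z$ is tight. So for large $M$ and small $\eta$, we have $K\max_u\bar z_u\le\varepsilon$ with probability at least $1-\varepsilon$. Then $Z_\eta\le2\varepsilon$ with probability at least $1-2\varepsilon-o(1)$, which proves (10).

### Step 2: a rank-one approximation at each scale

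Define
$$w_\ell(x)=\Big(\frac{\Lambda_\ell(4,5)}{\Lambda_\ell(3,4)\Lambda_\ell(3,5)}\Big)^{1/2}\sum_{j\in B_3}H(x,X_j),$$
with value zero if the denominator vanishes. The prefactor converges to $1/Y_3$, jointly with the cell sums. For $i\in B_1$ and $j\in B_2$, put $e_{ij}=H(X_i,X_j)-w_\ell(X_i)w_\ell(X_j)$. For fixed $M$, each cell sum $e[u,v]$ converges in law to $y_uy_v-(y_uY_3)(y_vY_3)/Y_3^2=0$.

Let $A_1$ be the set of $i\in B_1$ for which $H[\{i\},B_2]>\eta$ or $H[\{i\},B_3]>\eta$. Define $A_2\subset B_2$ symmetrically. By (10), the remainder
$$\mathcal E=\sum_{(i,j)\notin A_1\times A_2}|e_{ij}|$$
tends to zero in probability as $\ell\to\infty$ and then $\eta\downarrow0$.

For fixed $\eta$, the sets $A_1,A_2$ are exchangeable and their sizes are tight. So, with probability tending to one as $M\to\infty$, uniformly in large $\ell$, no cell contains two of their elements. On that event,
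$$\sum_{i,j}|e_{ij}|\le\sum_{u,v}|e[u,v]|+2\mathcal E.$$
Let $\ell\to\infty$, then $M\to\infty$, then $\eta\downarrow0$. We obtain $E[1\wedge\sum|e_{ij}|]\to0$.

By Fubini's theorem, we can freeze the weights in $B_3\cup B_4\cup B_5$ so that $w_\ell$ becomes deterministic and
$$\Sigma(|a_\ell g-w_\ell\otimes w_\ell|)\to0\quad\text{in probability}.\tag{11}$$
Put $W_I=\sum_{i\in B_I}w_\ell(X_i)$. Then $(W_IW_J)_{I\ne J}\Rightarrow(Y_IY_J)_{I\ne J}$. The identity
$$W_1^2=(W_1W_2)(W_1W_3)/(W_2W_3)\tag{12}$$
gives $W_1\Rightarrow Y_1$. The classical convergence criterion for nonnegative triangular arrays [10, XVII] now gives, for $t>0$,
$$kP(w_\ell(X)>t)\to\frac{t^{-\gamma}}{\Gamma(1-\gamma)},\qquad \lim_{\eta\downarrow0}\limsup_\ell kE[w_\ell(X);\,w_\ell(X)\le\eta]=0.\tag{13}$$

### Step 3: gluing the scales

Write $u_\ell\approx u_\ell'$ if $\sum_{i\le m^\ell}|u_\ell-u'_\ell|(X_i)\to0$ in probability. This is equivalent to $m^\ell E[1\wedge|u_\ell-u_\ell'|(X)]\to0$, so it is preserved by fixed shifts of $\ell$.

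By (11) at scale $\ell+1$, the function $w_\ell'=(b_{\ell+1}/b_\ell)w_{\ell+1}$ also satisfies (11) at scale $\ell$. Hence $\Sigma(|w_\ell\otimes w_\ell-w_\ell'\otimes w_\ell'|)\to0$ in probability. By (12), its block sums satisfy $W_I'/W_I\to1$. Summing over $j$ inside the absolute value gives
$$\sum_{i\in B_1}|w_\ell(X_i)W_2-w'_\ell(X_i)W_2'|\to0.$$
So $w_\ell\approx w'_\ell$. Therefore
$$w_{\ell+j}\approx\rho^{-j}w_\ell\qquad\text{for each fixed }j\in\mathbb Z.\tag{14}$$

Let $\chi(t)=t\,(1-|\log_\rho t|)_+$, with $\chi(0)=0$. This function is Lipschitz and supported in $[1/\rho,\rho]$, and $\sum_{j\in\mathbb Z}\rho^j\chi(\rho^{-j}t)=t$. Define
$$w=\sum_{n\ge0}b_n\,\chi(w_n).$$
By (13), $P(\chi(w_n(X))\ne0)\le Cm^{-n}$. So the sum is a.s. finite; set $w=0$ where it is not. Fix $J$ and $\rho_1\in(m,\rho)$, and split $\sum_{i\le k}w(X_i)/b_\ell$ according to $n$.

* The terms with $n>\ell+J$ all vanish, except with probability at most $Cm^{-J}$.
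* The terms with $n<\ell-J$ have total mean at most $C\sum_{n<\ell-J}m^{\ell-n}b_n/b_\ell\le C(m/\rho_1)^J$.
* By (14), the remaining part of $w/b_\ell$ is $\approx\sum_{|j|\le J}\rho^j\chi(\rho^{-j}w_\ell)$. This function lies between $0$ and $w_\ell$, and equals $w_\ell$ where $\rho^{-J}\le w_\ell\le\rho^J$.

Letting $J\to\infty$ and using (13), we obtain $w/b_\ell\approx w_\ell$. Thus (11) and (13) hold with $w/b_\ell$ in place of $w_\ell$, and Lemma 7 gives (ii).

The first limit in (13) is locally uniform in $t$, by monotonicity. Since $b_\ell\to\infty$ and $b_{\ell+1}/b_\ell$ is bounded, the tail of $w(X)$ is regularly varying with index $-\gamma$. This gives (i). ∎

## 5. The limits in Theorem 4

We use Karamata's theorem and Potter's bounds [11]. Let $\bar F(x)=P(X>x)$, $Q(u)=\inf\{x\ge0:\bar F(x)\le u\}$ and $v_k=Q(1/k)=k^{1+o(1)}$. Norming constants may be chosen as arbitrary positive numbers for finitely many $k$.

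### The coupling

We use the standard order-statistics coupling, in the spirit of [12]. In each block, take i.i.d. standard exponential variables $E_j$. Put $x_i=(E_1+\dots+E_i)^{-1}$ and $\mathcal P=\{x_i\}$. Assign the weights
$$X_{(i)}=Q\Big(1-\exp\Big(-\sum_{j\le i}\frac{E_j}{k-j+1}\Big)\Big),\qquad i\le k,$$
to the block in uniformly random order. By Rényi's representation, the weights are i.i.d. with the law of $X$.

For each $i$, $X_{(i)}/v_k\to x_i$ a.s. For $t>1$, Karamata's theorem gives
$$kE[(X/v_k)^t;\,X\le\eta v_k]\to\eta^{t-1}/(t-1).\tag{15}$$
Hence $\sum_{i\in B_I}(X_i/v_k)^t\to S_t(I)$ in probability. This gives the limit of $D_\ell$ for $r>1$, with $a^\circ_\ell=1/(C_0v_k^r)$.

We also use Feller's weak law [10, VII.7]. If a nonnegative variable has finite positive mean, or a regularly varying tail of index $-1$, then its i.i.d. sums divided by suitable constants tend to $1$ in probability. The constants are regularly varying with index $1$. This gives the limit of $D_\ell$ for $r\le1$.

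### Region (iii)

Take $a_\ell=v_k^{-(p+q)}$. The bounded error in $g$ contributes $O(k^2a_\ell)\to0$. Put $s=\min(q,(p+q)/2)>1$ and $s'=p+q-s\ge s$. Then
$$G(x,y)\le(x\vee y)^{s'}(x\wedge y)^s\le x^{s'}y^s+x^sy^{s'}.\tag{16}$$
So the limiting series is finite. By (15) and (16), pairs with a weight at most $\eta v_k$ contribute an amount tending to zero in probability as $\ell\to\infty$ and then $\eta\downarrow0$. The remaining finite sum converges a.s., because $g_*$ is continuous and homogeneous of degree $p+q$.

### Region (ii)

Choose $u_k$ so that $T_J:=u_k^{-1}\sum_{j\in B_J}X_j^q\to1$ in probability, with $u_k=k$ if $q=0$. Then $v_k^q=o(u_k)$. For $q<1$ this follows from the indices of regular variation, and for $q=1$ from $\sum_ix_i=\infty$.

Take $a_\ell=1/(\kappa(0)v_k^pu_k)$. The block sums of $g_0=\kappa(0)(x^py^q+x^qy^p)$ factorise, and after multiplication by $a_\ell$ they converge to $S_p(I)+S_p(J)$.

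Since $p>q$, the relative difference between $g_*$ and $g_0$ tends to zero as $(x\wedge y)/(x\vee y)\to0$. So for each $\varepsilon>0$,
$$|g-g_0|\le\varepsilon g_0+C_\varepsilon(xy)^{(p+q)/2}+C.$$
The block sum of the last two terms is $O_P(v_k^{p+q})$ if $p+q>2$, and $O_P(k^{2+o(1)})$ otherwise. In both cases it is $o_P(1/a_\ell)$.

### Region (i)

Put
$$\varphi(t)=t^pE[X^q;X\le t],\qquad \bar g=g\,\mathbf 1\{x\vee y\le t\},\qquad \mu(t)=E\bar g(X,X').$$
The function $\varphi$ is nondecreasing and regularly varying with index $p+(q-1)_+\le1$. We have $g\ge cG-C$, and $\mu$ is nondecreasing and eventually positive. So for large $t$ and any $n$,
$$\mu(t)\ge cE[\varphi(X);X\le t]\ge c\sum_{j=1}^n\varphi(2^{-j}t)\big(\bar F(2^{-j}t)-\bar F(2^{1-j}t)\big).$$
Each summand, divided by $\varphi(t)\bar F(t)$, has a limit of at least $1/2$. As $n$ is arbitrary,
$$\delta(t):=\varphi(t)\bar F(t)/\mu(t)\to0.$$

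Choose $t=t_k$ so that $n_k=k\bar F(t_k)\to0$, slowly enough that $\delta(t_k)/n_k^2\to0$. Take $a_\ell=1/(k^2\mu(t_k))$. With probability tending to one, no weight in a given block exceeds $t_k$, so we may replace $g$ by $\bar g$.

The function $G$ is nondecreasing in each variable, and $E[X^q;X\le t]\ge ct^q\bar F(t)$. Hence
$$\sup\bar g\le C\varphi(t)/\bar F(t),\qquad \sup_xE\bar g(x,X)\le C\varphi(t),\qquad E\bar g(X,X)\le C\varphi(t).$$
The normalised sums over $i\ne j$, between two blocks or within one, have mean tending to $1$. By (7), their variance is at most $C\delta(t_k)(n_k^{-2}+n_k^{-1})\to0$. The terms with $i=j$ have total mean at most $C\delta(t_k)/n_k\to0$.

This proves all the limits in probability in Theorem 4.

## 6. Relative entropy

Relative entropy is cross entropy minus entropy, and $-\log(1-e^{-b})\le1/b$. Hence
$$be^{-a}-\log2\le\mathrm{kl}(a,b)\le be^{-a}+1/b.\tag{17}$$
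Let $M_I=\max_{i\in B_I}X_i/v_k$.

**Lemma 8.** Suppose $EX^{-\varepsilon}<\infty$ for some $\varepsilon>0$. For each $n$, $EM_I^{-n}$ is bounded for large $\ell$. In region (ii), so is $ET_I^{-n}$.

*Proof.* The case of $T_I$ with $q=0$ is trivial. Otherwise write the variable as $A_\ell/c_\ell$, where $A_\ell$ is the unnormalised maximum or sum. It is positive and has a positive limit in law. So we can choose $K>1$ large and $\eta$ small such that, for all $\ell,j\ge0$,
$$c_{\ell+1}\le Kc_\ell,\qquad P(A_\ell\le\eta c_\ell)\le\tfrac12,\qquad P(A_0\le\eta c_0K^{-j})\le2^{-j-1}.$$
For $j\le\ell$, $A_\ell$ is at least the maximum of $m^j$ independent copies of $A_{\ell-j}$. Thus $P(A_\ell/c_\ell\le\eta K^{-j})$ is at most $2^{-m^j}$ for $j\le\ell$, and at most $2^{-(j-\ell+1)m^\ell}$ for $j>\ell$. Multiply by $K^{nj}$ and sum over $j$. ∎

### Completion of Theorem 4

Write $x_I^*=\max\mathcal P_I$, so that $1/x^*_I$ is exponential. Each limit $\Lambda(I,J)$ is either $1$ or at least a constant times a positive power of $x_I^*\wedge x_J^*$. So $1/\Lambda(I,J)$ and $1/L(I)$ are integrable.

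We already know that the $\mathrm{kl}$ terms tend to zero in probability. By (17), they are uniformly integrable provided that, for each fixed $\lambda>0$,
$$\Lambda(I,J)e^{-\lambda\Lambda_\ell(I,J)}\quad\text{and}\quad D(I)e^{-\lambda D_\ell(I)}\tag{18}$$
are bounded in $L^2$ for large $\ell$, including when $I=J$.

For $t>1$, the Poisson sum $V_t(I)=\sum_{x\in\mathcal P_I}(1\wedge x)^t$ has all moments. In our coupling, $M_I\ge Q(1/(kx_I^*))/Q(1/k)$. Potter's bounds therefore give, for large $\ell$,
$$1\vee x_I^*\le C(1\vee M_I)^2,\qquad S_t(I)\le CV_t(I)(1\vee M_I)^{2t}.\tag{19}$$
We repeatedly use that $y^2e^{-cy}$ is bounded on $\mathbb R_+$. Constant limits in (18) need no argument.

*The term $D$, for $r>1$.* Here $D_\ell(I)\ge M_I^r-1$ for large $\ell$. So $D(I)e^{-\lambda D_\ell(I)}\le CV_r(I)$.

*Region (ii).* Since $G(x,y)\ge x^py^q$, we have $\Lambda_\ell(I,J)\ge cM_I^pT_J-1$. Hence
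$$S_p(I)e^{-\lambda\Lambda_\ell(I,J)}\le CV_p(I)(1+T_J^{-2}),$$
and symmetrically for $S_p(J)$. If $q=0$, then $T_J=1$. Otherwise apply Lemma 8 and Hölder's inequality.

*Region (iii).* We have $G(x,y)=G(1\vee x,1\vee y)\,G(1\wedge x,1\wedge y)$. By (16) and (19),
$$\begin{aligned}\Lambda(I,J)&\le CV_s(I)V_s(J)\,G(1\vee M_I,1\vee M_J)^2\\&\le CV_s(I)V_s(J)\,(1+M_I^{-1}+M_J^{-1})^{2(p+q)}\,G(M_I,M_J)^2.\end{aligned}$$
Also $\Lambda_\ell(I,J)\ge cG(M_I,M_J)-1$, so the exponential in (18) absorbs the last factor. Lemma 8 and Hölder's inequality finish the proof. ∎

### Completion of Theorem 3

Apply the coupling of Section 5 to the weights $w(X)^\gamma$, with $p=q=1/\gamma$ and $Y_I=\Gamma(1-\gamma)^{-1/\gamma}S_{1/\gamma}(I)$. Sample each $X_i$ conditionally on $w(X_i)$. Condition (ii) and Lemma 7 give $\Lambda_\ell(I,J)\to Y_IY_J$ in probability for $I\ne J$. The bound on (18) in region (iii) used only the lower bound $g\ge cG-C$ and a negative moment of the weight. So it applies under the stated hypotheses. ∎

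### Proof of Theorem 5

For sufficiency, apply Theorem 4(iii) to the weights $X^\alpha$, with $p=q=r=1/\gamma$ and $v_k\sim Ak$. The dilutions of [1] differ from ours by factors with positive finite limits. These factors rescale the limits to those of [1], and (18) was proved for every $\lambda>0$.

For necessity, fix $\ell$; constants may now depend on it. Put $W_I=k^{-1/\gamma}\sum_{i\in B_I}X_i^\beta$. Then $\Lambda_\ell(I,J)\le BW_IW_J+C$, so (17) gives
$$\mathrm{kl}(\Lambda_\ell(I,J),\delta Y_IY_J)\ge c\,Y_IY_Je^{-BW_IW_J}-\log2.$$

For small $t>0$, let $\pi_t=P(W_1\le t)$. We have $EY_1^{-1}<\infty$, $P(W_1>1/t)\le Ct^\gamma$ and $P(Y_1>y)\sim y^{-\gamma}/\Gamma(1-\gamma)$. So there are $c_1,c_2>0$ such that, for all small $t$,
$$P(Y_1<c_1\pi_t)\le\pi_t/2,\qquad P(Y_1\ge c_2/t)-P(W_1>1/t)\ge t^\gamma.$$
Among $N$ blocks, consider
$$\mathcal A=\{I:W_I\le t,\ Y_I\ge c_1\pi_t\},\qquad\mathcal B=\{J:W_J\le1/t,\ Y_J\ge c_2/t\}.$$
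Apply the law of large numbers to $(W_I)$ and to $(Y_I)$ separately. Under any coupling, $|\mathcal A|\ge\pi_tN/3$ and $|\mathcal B|\ge t^\gamma N/2$ with probability tending to one as $N\to\infty$. On $\mathcal A\times\mathcal B$ we have $W_IW_J\le1$ and $Y_IY_J\ge c_1c_2\pi_t/t$. Averaging over pairs gives
$$\liminf_{N\to\infty}E\Delta\ge c\,\pi_t^2\,t^{\gamma-1}-\log2,$$
with $c$ independent of $t$.

If $\sup_NE\Delta<\infty$, it follows that
$$P(X^\beta\le t)^k\le\pi_t\le Ct^{(1-\gamma)/2}$$
for all small $t$. Hence $EX^{-\varepsilon}<\infty$ for some $\varepsilon>0$. ∎
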